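# A linear-algebra proof of Scully's theorem on quasilinear quadratic forms over function fields of quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ and $q$ be anisotropic quadratic forms in characteristic 2, with $q$ quasilinear. Scully's theorem constrains $\dim q$ in terms of $\dim p$ and the isotropy index of $q$ over the function field of $p$. We give a short, self-contained proof of its unrestricted form, and of its refinement by the norm degree. The problem is translated into one about subspaces of the ground field, and is then solved by two extremal choices: a linear map of maximal rank and a subspace of minimal dimension.

## 1. Introduction

Let $F$ be a field of characteristic 2. A quadratic form over $F$ is *quasilinear* if it is isometric to a diagonal form $\langle b_1,\dots,b_n\rangle=\sum b_jx_j^2$. The isotropic vectors of such a form $\varphi$ make up a subspace, whose dimension is the *isotropy index* $\mathfrak i_0(\varphi)$. The *norm degree* $\operatorname{ndeg}(\varphi)$ of a nonzero quasilinear form is the degree over $F^2$ of the field generated by all products of two values of $\varphi$. We write $F(p)$ for the function field of the projective quadric $p=0$.

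**Theorem.** *Let $p$ and $q$ be anisotropic quadratic forms of dimension at least $2$ over $F$, with $q$ quasilinear. Define integers $s$ and $k$ by*
$$2^s<\dim p\le 2^{s+1},\qquad k=\dim q-2\,\mathfrak i_0(q_{F(p)}).$$

**(a)** *We have $k\ge0$, and $\dim q=a2^{s+1}+\epsilon$ for some integers $a\ge 0$ and $-k\le\epsilon\le k$.*

**(b)** *If $p$ is quasilinear and $k<2^{s-1}+2^{s-2}$, then $\dim q=a\operatorname{ndeg}(p)+\epsilon$ for some integers $a\ge0$ and $-k\le\epsilon\le k$.*

### Previous results

Part (a) is the quasilinear case of a conjecture of Scully that generalizes the separation theorem of Hoffmann [H1] and Hoffmann–Laghribi [HL]. In [S3, Theorem 1.3], Scully proved (a) under any one of the following hypotheses:

1. $k\le 2^{s-1}$;
2. $\dim p\ge 2^{s+1}-2^{s-2}-3$;
3. $p$ is a quasi-Pfister neighbour;
4. $\dim p\le 8$;
5. $2^j\le\dim q\le 2^j+2^{s+1}$ for some $j\ge 0$;
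6. $\dim q\le 2^{s+2}+2^{s+1}$.

He also proved (b) for $k\le 2^{s-1}$ [S3, Theorem 5.7], and suggested the bound $k<2^{s-1}+2^{s-2}$. The proofs rest on the structure theorem [S2, Theorem 6.6]. The main argument is an induction along the Knebusch splitting tower of $p$, controlled by earlier theorems on divisibility indices and on forms with maximal splitting.

The strongest results I know are in Scully's later paper [S4]. It proves (a) in full [S4, Theorem 1.2(1)], and it also contains (b): see Corollary 1.3 there and the comment following it. These statements are deduced from a finer theorem involving the Izhboldin dimension and a new stable birational invariant $\Delta(p)$. That theorem is built on the structure theory of quasilinear forms, including norm forms and the Knebusch tower.

### What is new

The contribution of this note is the proof. It gives both main theorems of [S3], with the six hypotheses removed from the first and the bound on $k$ improved in the second. It uses no splitting tower, no stable birational invariants and no induction on forms. The separation theorem is a consequence rather than an input. I do not reprove the finer results of [S4].

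The only fact about quadratic forms that we assume is the elementary one that anisotropy persists under purely transcendental extensions (clear denominators and compare leading coefficients). A quasilinear form is the sum of an anisotropic form and a zero form, so its isotropy index is also unchanged by such extensions.

The ingredients have the following origins, and all are proved below.

- Viewing quasilinear forms as $F^2$-subspaces of $F$ is standard [H2].
- Lemma 2 is the maximal-rank argument going back to Flanders [Fl]. Its conclusion is a ground-field version of the structure theorems of [S1, S2].
- Lemma 3 is Dyson's $e$-transform from additive number theory, in the linear form used by Hou, Leung and Xiang [HLX]; see also [EL].

The main observation is that Lemma 3, applied once to the output of Lemma 2, finishes the problem.

## 2. Notation and translation

Put $K=F^2$. Since $q$ is anisotropic of dimension at least 2, the field $F$ is not perfect. Hence $K$ is infinite. Unless stated otherwise, subspaces of $F$, dimensions and ranks are taken over $K$. We write $AB\subseteq C$ if $ab\in C$ for all $a\in A$ and $b\in B$.

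For a finite-dimensional subspace $V\subseteq F$ and $c\in F$, define
$$\mu_c^V\colon V\to F/V,\qquad v\mapsto cv+V .$$
This is a linear map, and it depends linearly on $c$. We use three simple facts.

**(F1)** Let $c\neq0$. Since $c^2\in K$, we have $c^{-1}V=cV$. So $\mu_c^V$ has kernel $V\cap cV$ and image $(V+cV)/V$. Both $V\cap cV$ and $V+cV$ are stable under multiplication by $c$.

**(F2)** If $C\subseteq F$ is a finite-dimensional subspace, then the ring $K[C]$ is obtained from $K$ by adjoining finitely many square roots. It is therefore a field whose degree over $K$ is a power of 2. If $CV\subseteq V$, then $V$ is a vector space over $K[C]$, so this degree divides $\dim V$.

**(F3)** Let $h$ and $M$ be powers of 2. Let $u\le x$ be integers with $h\mid x$ and $x+h\ge u+M$. Then the interval $[u,x]$ contains a multiple of $M$. Indeed, if $h\ge M$, then $x$ is such a multiple. Otherwise the remainder of $x$ modulo $M$ is a multiple of $h$, so it is at most $M-h\le x-u$.

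From now on let $n=\dim q$ and $i=\mathfrak i_0(q_{F(p)})$. Since $n-k=2i\ge0$, the formulas in (a) and (b) say exactly that **the interval $[n-k,n+k]$ contains a multiple of $2^{s+1}$, respectively of $\operatorname{ndeg}(p)$.**

Write $p=p(X_0,\dots,X_m)$ and $E=F(X_1,\dots,X_m)$. Both $p$ and $q$ are anisotropic over $E$. The function field of the affine quadric $p=0$ is thus a quadratic extension $E(\theta)$, where $p(\theta,X_1,\dots,X_m)=0$. It is purely transcendental over $F(p)$, so $i=\mathfrak i_0(q_{E(\theta)})$. For $x,y\in E^n$ we have
$$q(x+\theta y)=q(x)+\theta^2q(y). \tag{1}$$

Suppose that $p$ is not quasilinear. Number the variables so that $X_0$ occurs in a mixed term of $p$. Then the minimal polynomial of $\theta$ has a nonzero linear term, so $\theta^2\notin E$. By (1), $q$ stays anisotropic over $E(\theta)$. Thus $k=n$, and (a) holds with $a=0$.

We may therefore assume that $p$ is quasilinear. Scaling $p$ changes neither $F(p)$ nor $\operatorname{ndeg}(p)$, so we take $p=\langle1,a_1,\dots,a_m\rangle$. Let $P,Q\subseteq F$ be the sets of values of $p$ and $q$. They are the $K$-spans of the coefficients, and anisotropy says that the coefficients are linearly independent. Hence
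$$1\in P,\qquad \dim P=\dim p,\qquad \dim Q=n,\qquad \operatorname{ndeg}(p)=\dim K[P].$$

**Lemma 1.** $\;k=\max_{c\in P}\operatorname{rank}\mu_c^Q$. *In particular, $k\ge0$.*

*Proof.* Here $\theta^2=g:=\sum_j a_jX_j^2$. Put $K'=E^2=K(X_1^2,\dots,X_m^2)$. The $X_j^2$ are algebraically independent over $F$, so $F\otimes_KK'$ embeds in $E$. This identifies $Q':=Q\otimes_KK'$ with the set of values of $q$ on $E^n$. The additive bijection $q\colon E^n\to Q'$ takes $E$-subspaces to $K'$-subspaces of the same dimension.

The isotropic vectors of $q$ over $E(\theta)$ form an $E$-space of dimension $2i$. By (1), the map $x+\theta y\mapsto q(y)$ takes this space bijectively onto $\{z\in Q':gz\in Q'\}$. The latter therefore has dimension $2i$ over $K'$. It is the kernel of
$$\sum_j X_j^2\,\mu_{a_j}^Q\colon\; Q\otimes_KK'\longrightarrow (F/Q)\otimes_KK',$$
so this map has rank $n-2i=k$ over $K'$.

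Its minors are polynomials over the infinite field $K$ in the independent variables $X_j^2$. Hence $k$ is the largest rank of $\sum_j\lambda_j\mu^Q_{a_j}$ with $\lambda_j\in K$. Since $\mu_1^Q=0$, these are exactly the maps $\mu_c^Q$ with $c\in P$. ∎

## 3. Two extremal choices

**Lemma 2.** *Let $V\subseteq F$ be a finite-dimensional subspace. Let $f\in P$ be nonzero, and suppose that $\mu_f^V$ has maximal rank among the maps $\mu_c^V$ with $c\in P$. Then*
$$(P+fP)(V\cap fV)\subseteq V+fV .$$

*Proof.* Write $\mu_c=\mu_c^V$. Choose $v_1,\dots,v_\rho\in V$ whose images under $\mu_f$ form a basis of $\operatorname{im}\mu_f$. Let $c\in P$ and $u\in\ker\mu_f$, and suppose that $\mu_c(u)\notin\operatorname{im}\mu_f$. Then the vectors
$$\mu_{f+\lambda c}(v_1),\ \dots,\ \mu_{f+\lambda c}(v_\rho),\ \mu_c(u)$$
are independent for $\lambda=0$. They are therefore independent for all but finitely many $\lambda\in K$, and in particular for some $\lambda\ne0$. But $\mu_c(u)=\mu_{f+\lambda c}(\lambda^{-1}u)$, so $\mu_{f+\lambda c}$ has rank greater than $\rho$, a contradiction.

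Thus $\mu_c(\ker\mu_f)\subseteq\operatorname{im}\mu_f$ for all $c\in P$. By (F1), this says that $P(V\cap fV)\subseteq V+fV$. The right side is stable under multiplication by $f$, and the lemma follows. ∎

**Lemma 3.** *Let $U,B,W\subseteq F$ be finite-dimensional subspaces with $1\in B$ and $UB\subseteq W$. Then there are a field $K\subseteq H\subseteq F$, whose degree $h$ over $K$ is a power of $2$, and an $H$-subspace $S$ of $F$, such that*
$$U\subseteq S\subseteq W\qquad\text{and}\qquad \dim S+h\ge\dim U+\dim B .$$

*Proof.* Consider the pairs $(S,C)$ of subspaces satisfying
$$U\subseteq S,\qquad 1\in C,\qquad SC\subseteq W,\qquad \dim S+\dim C=\dim U+\dim B .$$
One such pair is $(U,B)$. Choose one with $\dim C$ minimal. Note that $S\subseteq W$, because $1\in C$.

For nonzero $e\in S$, the pair $(S+eC,\;C\cap e^{-1}S)$ satisfies the same four conditions. The first two are clear. For the third, if $x\in S$, $y\in C$ and $z\in C\cap e^{-1}S$, then
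$$(x+ey)z=xz+(ez)y\in W.$$
The fourth follows from $\dim(S+eC)+\dim(S\cap eC)=\dim S+\dim C$.

Minimality now gives $C\cap e^{-1}S=C$, that is, $eC\subseteq S$. Hence $CS\subseteq S$. By (F2), $S$ is a vector space over $H=K[C]$, whose degree $h$ is a power of 2. Since $h\ge\dim C$, the inequality follows. ∎

## 4. Proof of the theorem

Put $M=2^{s+1}$. Choose a nonzero $f\in P$ for which both $\mu_f^P$ and $\mu_f^Q$ have maximal rank. This is possible because each requirement holds outside the zero set of a nonzero polynomial on $P$, and $K$ is infinite. Set
$$B=P+fP,\qquad U=Q\cap fQ,\qquad W=Q+fQ .$$
Lemma 1, (F1) and Lemma 2 with $V=Q$ give
$$\dim U=n-k,\qquad \dim W=n+k,\qquad UB\subseteq W. \tag{2}$$

### Part (a)

Lemma 2 with $V=P$ gives $(P\cap fP)B\subseteq B$. By (F2), the number $h_0=\dim K[P\cap fP]$ is a power of 2 dividing $\dim B$. Moreover,
$$\dim B+h_0\ \ge\ \dim(P+fP)+\dim(P\cap fP)\ =\ 2\dim P\ \ge\ 1+M .$$
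By (F3), the interval $[1,\dim B]$ contains a multiple of $M$. So $\dim B\ge M$.

Now apply Lemma 3 to $U,B,W$. We obtain a field $H$ of degree $h$, a power of 2, and an $H$-subspace $S$ with
$$U\subseteq S\subseteq W,\qquad \dim S+h\ge\dim U+M. \tag{3}$$
Since $h$ divides $\dim S$, (F3) shows that $[\dim U,\dim S]$ contains a multiple of $M$. By (2), this interval lies in $[n-k,n+k]$. This proves (a).

### Part (b)

Keep the same $S$ and $H$. By (F2) and (2), it suffices to find a subspace that is stable under multiplication by $P$ and has dimension between $\dim U$ and $\dim W$. We show that either $S$ or an $H$-hyperplane in $S$ will do.

Put $r=\dim(S/U)$ and $t=\dim(W/S)$. The hypothesis on $k$ and (3) give
$$r+t=2k<\tfrac34M,\qquad r+h\ge M. \tag{4}$$
For $c\in P$, the map $\mu_c:=\mu_c^S\colon S\to F/S$ is $H$-linear, so its rank is a multiple of $h$. By (2), it sends $U$ into $W/S$, so its rank is at most $r+t$.

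If all these maps vanish, then $PS\subseteq S$ and we are done. Otherwise $h\le r+t$, and (4) gives $M/4<h<M$. Since $h$ is a power of 2, we get $h=M/2$. Then (4) yields
$$r\ge h,\qquad t<\tfrac12h,\qquad r+2t<2h .$$

Let $c,c'\in P$ be any elements with $\mu_c\ne0$ and $\mu_{c'}\ne0$. The $H$-linear map
$$(\mu_c,\mu_{c'})\colon S\to (F/S)\oplus(F/S)$$
sends $U$ into $(W/S)\oplus(W/S)$, so its rank is at most $r+2t<2h$. Its kernel $\ker\mu_c\cap\ker\mu_{c'}$ is therefore an $H$-hyperplane in $S$. Since $\ker\mu_c$ and $\ker\mu_{c'}$ are proper $H$-subspaces of $S$, both equal this hyperplane.

Thus all the nonzero maps $\mu_c$ with $c\in P$ have the same kernel $S_0$, and $\dim S_0=\dim S-h$. By (F1), $S_0=S\cap cS$ is stable under every $c\in P$ with $\mu_c\neq0$. These elements form the complement of a proper subspace of $P$, so they span $P$. Hence $PS_0\subseteq S_0$. Finally, $r\ge h$ gives
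$$\dim U\le\dim S_0\le\dim W .$$
This proves (b). ∎

## 5. Remarks

**The separation theorem.** If $\dim q\le2^s$ and $i>0$, then the interval $[n-k,n+k]=[2i,2n-2i]$ lies strictly between $0$ and $2^{s+1}$, contrary to (a). So the argument also reproves the separation theorem for quasilinear $q$.

**The bound in (b).** As noted in [S3, §4], the bound cannot be improved in terms of $s$ alone. For $s\ge2$, let $F=\mathbb F_2(a_1,\dots,a_4,b_1,\dots,b_{s-2})$ be a rational function field, and put $L=K[b_1,\dots,b_{s-2}]$. Let $p=q$ be the anisotropic quasilinear form with value space
$$P=L+La_1+\dots+La_4.$$
Then $n=5\cdot2^{s-2}$ and $\operatorname{ndeg}(p)=2^{s+2}$.

For $c\in L$ we have $\mu_c^P=0$. For $c\in P\setminus L$, the kernel of $\mu_c^P$ contains $L+Lc$. Lemma 1 therefore gives $k\le3\cdot2^{s-2}$. Thus $[n-k,n+k]\subseteq[2^{s-1},2^{s+1}]$, which contains no multiple of $\operatorname{ndeg}(p)$. The conclusion of (b) fails, and so (b) forces $k=2^{s-1}+2^{s-2}$ in this example.

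## References

[EL] S. Eliahou and C. Lecouvey, *On linear versions of some addition theorems*, arXiv:0802.3523.

[Fl] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962), 10–16.

[H1] D. W. Hoffmann, *Isotropy of quadratic forms over the function field of a quadric*, Math. Z. 220 (1995), 461–476.

[H2] D. W. Hoffmann, *Diagonal forms of degree $p$ in characteristic $p$*, Contemp. Math. 344 (2004), 135–183.

[HL] D. W. Hoffmann and A. Laghribi, *Isotropy of quadratic forms over the function field of a quadric in characteristic 2*, J. Algebra 295 (2006), 362–386.

[HLX] X.-D. Hou, K. H. Leung and Q. Xiang, *A generalization of an addition theorem of Kneser*, J. Number Theory 97 (2002), 1–9.

[S1] S. Scully, *Hoffmann's conjecture for totally singular forms of prime degree*, Algebra & Number Theory 10 (2016), 1091–1132.

[S2] S. Scully, *A bound for the index of a quadratic form after scalar extension to the function field of a quadric*, arXiv:1607.07529.

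[S3] S. Scully, *Quasilinear quadratic forms and function fields of quadrics*, arXiv:1710.09692. Statements and numbering refer to the October 2017 version.

[S4] S. Scully, *Extended Karpenko and Karpenko-Merkurjev theorems for quasilinear quadratic forms*, arXiv:2409.02059.
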